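\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The sharp Minkowski type inequality]{The sharp Minkowski type inequality for manifolds with positive spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Munteanu and Wang bounded the volume of a domain by the integral of the power $\frac{2n-3}{n-1}$ of its boundary mean curvature, on complete manifolds of dimension $n\geq5$ with $\Ric\geq-(n-1)$ and sufficiently large bottom spectrum. We determine the best constant in such an inequality for every dimension $n\geq3$, every power $q\geq1$, and every lower bound $\lambda\geq n-2$ on the spectrum, and we show that it is never attained. None of the three ranges can be enlarged. Along the way, we obtain the sharp form of Buser's inequality for the bottom spectrum.
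\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a complete connected Riemannian manifold. Its bottom spectrum is
$$
\lambda_1(M)=\inf_{0\neq v\in C_c^\infty(M)}\frac{\int_M|\nabla v|^2}{\int_M v^2}.
$$
When $\Ric\geq-(n-1)$, this number is at most $\frac{(n-1)^2}{4}$ by Cheng \cite{C}, and large values restrict the geometry of $M$. For instance, Li and Wang \cite{LW} proved that if $n\geq3$ and $\lambda_1(M)\geq n-2$, then $M$ has only one end of infinite volume, unless it is a warped product
\begin{equation}\label{cosh}
\left(\mathbb{R}\times N,\ dt^2+\cosh^2(t)\,g_N\right)
\end{equation}
with $N$ compact. More recently, Munteanu and Wang \cite{MW} found that a large bottom spectrum forces an inequality of Minkowski type for arbitrary domains.

\begin{theorem}[Munteanu-Wang]\label{MW}
Suppose that $M^n$ is complete, $n\geq5$, $\Ric\geq-(n-1)$, and $\lambda_1(M)\geq\left(\frac{n-2}{n-1}\right)^2(2n-3)$. Then every compact smooth domain $\Omega$ satisfies
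$$
\frac23\sqrt n\,\lambda_1(M)\Vol(\Omega)\leq\int_{\partial\Omega}|H|^{\frac{2n-3}{n-1}}.
$$
\end{theorem}

Here and below, $H$ is the sum of the principal curvatures of $\partial\Omega$ with respect to the outward normal, and $H_+=\max\{H,0\}$. It is observed in \cite{MW} that thin slabs in (\ref{cosh}) make the condition $\lambda_1(M)>n-2$ necessary for this inequality, and the case $n=4$ is left open. One would also like to know the best constant, and whether the power of $H$ can be lowered to $1$, as in the classical Minkowski inequality.

Our purpose is to settle these questions. The answer is given by a half-line with density $\cosh^{n-1}$. For $a\geq0$ and $q\geq1$, set
\begin{equation}\label{Cq}
C_q(a)=\inf_{s>a}\frac{\left((n-1)\tanh s\right)^q\cosh^{n-1}s}{\int_a^s\cosh^{n-1}r\,dr}.
\end{equation}
For $0<\lambda\leq\frac{(n-1)^2}{4}$, let $\phi_\lambda$ be the solution on $\mathbb{R}$ of
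\begin{equation}\label{ode}
\phi''+(n-1)\tanh(s)\,\phi'+\lambda\phi=0
\end{equation}
with the fastest decay at $+\infty$. Explicitly, with $\gamma=\frac{n-1}{2}+\sqrt{\frac{(n-1)^2}{4}-\lambda}$,
$$
\phi_\lambda(s)=(\cosh s)^{-\gamma}\,{}_2F_1\left(\tfrac\gamma2,\tfrac{\gamma-n+2}{2};\gamma-\tfrac{n-3}{2};\cosh^{-2}s\right)\quad\text{for }s>0.
$$
Denote by $a(\lambda)$ the largest critical point of $\phi_\lambda$. We will see that it exists and has the sign of $\lambda-(n-2)$.

\begin{theorem}\label{Main}
Let $(M^n,g)$ be complete, $n\geq3$, with $\Ric\geq-(n-1)$ and
$$
\lambda_1(M)\geq\lambda\geq n-2.
$$
Then for every $q\geq1$ and every nonempty compact smooth domain $\Omega\subset M$,
\begin{equation}\label{main}
C_q\left(a(\lambda)\right)\Vol(\Omega)<\int_{\partial\Omega}H_+^q.
\end{equation}
For each $n$, $\lambda$ and $q$ the constant is the best possible, even if $H_+$ is replaced by $|H|$.
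\end{theorem}

The constant is positive for all $q\geq1$ when $\lambda>n-2$. Thus the necessary condition of \cite{MW} is also sufficient, in dimension four as well. When $\lambda=n-2$, the constant vanishes for $q>1$ and equals $n-1$ for $q=1$. To compare with Theorem \ref{MW}, take $n=5$ and $\lambda=4$. Then $\phi_\lambda=\sinh s/\cosh^3s$ and $\cosh^2a(\lambda)=\frac32$. Numerically, the constant for $q=\frac74$ is about $31$, while that of Theorem \ref{MW} is less than $6$. For $q=1$ there is a simple explicit consequence.

\begin{corollary}\label{Explicit}
Let $(M^n,g)$ be complete, $n\geq3$, with $\Ric\geq-(n-1)$ and $\lambda_1(M)\geq n-2$. Then every nonempty compact smooth domain satisfies
$$
\frac{n-1}{n-2}\,\lambda_1(M)\Vol(\Omega)<\int_{\partial\Omega}H_+.
$$
\end{corollary}

The ranges in Theorem \ref{Main} are optimal. No inequality of the form (\ref{main}) holds with a positive constant if $\lambda<n-2$, if $0<q<1$, or if $n=2$. Examples are given in Section 4.

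Applying (\ref{main}) with $q=2$ to thin tubular neighborhoods, one also sees that $M$ contains no embedded compact minimal hypersurface once $\lambda_1(M)>n-2$. This fails at $\lambda_1(M)=n-2$ because of (\ref{cosh}).

The proof of Theorem \ref{Main} passes through the Cheeger constant $h(M)$, the infimum of $\Area(\partial\Omega)/\Vol(\Omega)$ over compact smooth domains. Its model value is
$$
h_a=\inf_{s>a}\frac{\cosh^{n-1}s}{\int_a^s\cosh^{n-1}r\,dr},\qquad a\in\mathbb{R}.
$$
There are two steps, and each of them is sharp.

\begin{theorem}\label{Buser}
Let $(M^n,g)$ be complete, $n\geq3$, with $\Ric\geq-(n-1)$. If $\lambda_1(M)\geq\lambda>0$, then $h(M)\geq h_{a(\lambda)}$.
\end{theorem}

\begin{theorem}\label{Mink}
Let $(M^n,g)$ be complete, $n\geq3$, with $\Ric\geq-(n-1)$. If $h(M)\geq h_a$ for some $a\geq0$, then for every $q\geq1$ and every compact smooth domain $\Omega$,
$$
C_q(a)\Vol(\Omega)\leq\int_{\partial\Omega}H_+^q.
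$$
\end{theorem}

Theorem \ref{Buser} is the optimal version of Buser's inequality \cite{B} for the bottom spectrum. Earlier improvements of that inequality include those of Agol and Benson \cite{Be} for closed manifolds, and the dimension-free bounds of De Ponti and Mondino \cite{DM}.

Hijazi, Montiel and Raulot \cite{HMR} proved that $h(M)=n-1$ for a smooth conformally compact Einstein manifold with $\Ric=-(n-1)$ whose conformal infinity has nonnegative Yamabe invariant. Since $(n-1)\tanh a<h_a<n-1$, we may let $a\to\infty$ in Theorem \ref{Mink} and obtain the following.

\begin{corollary}\label{PE}
On such an Einstein manifold of dimension $n\geq3$, and in particular on $\mathbb{H}^n$, every compact smooth domain satisfies
$$
(n-1)^{q+1}\Vol(\Omega)\leq\int_{\partial\Omega}H_+^q\quad\text{for all }q\geq1.
$$
\end{corollary}

Large balls in $\mathbb{H}^n$ show that this constant is sharp. For convex domains in $\mathbb{H}^n$ the inequality follows from the work of Gallego and Solanes \cite{GS}. Weighted Minkowski inequalities in $\mathbb{H}^n$ are due to Brendle, Hung and Wang \cite{BHW}, and were extended beyond star-shaped domains by Harvie \cite{Ha} for $n\leq7$. Under a negative Ricci lower bound, Jin and Yin \cite{JY} proved a Willmore type inequality. Jin, L\"u and Yin \cite{JLY} estimated the $p$-capacity and deduced volume bounds in terms of mean curvature on certain rotationally symmetric manifolds.

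Let us indicate the ideas involved. For Theorem \ref{Buser} we follow the strategy of Buser and Agol (see \cite{B,Be}), which is to apply the Heintze-Karcher comparison \cite{HK} to a set realizing the Cheeger constant. Such a set need not exist here, and we use instead a set of finite volume whose mean curvature is prescribed to be close to $h(M)$.

Theorem \ref{Mink} is proved by two different methods, whose ranges meet at $q=n-1$. For $q>n-1$ we use parallel hypersurfaces. For $q\leq n-1$ the motivation comes from smooth inverse mean curvature flow, along which the area $A$, the enclosed volume $V$ and the total mean curvature $Q$ satisfy
$$
A'=A,\qquad Q'\leq\frac{n-2}{n-1}\,Q+(n-1)V',\qquad QV'\geq A^2.
$$
If $Q/V$ is initially too small, these relations drive $A/V$ below $h(M)$ in finite time. Under our assumptions even the weak flow of Huisken and Ilmanen \cite{HI} need not be proper. We therefore work with $p$-harmonic functions and let $p\to1$ in the final inequality only. The link between the two is due to Moser \cite{Mo}. Its use for Minkowski inequalities is due to Agostiniani, Fogagnolo and Mazzieri \cite{AFM} in $\mathbb{R}^n$, and to Benatti, Fogagnolo and Mazzieri \cite{BFM} under nonnegative Ricci curvature. Our Lemma \ref{Bochner} is a variant of their monotonicity formulas, with a weight left free so that it can be fitted to the model.

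Section 2 contains the proof of Theorem \ref{Buser}, and Section 3 that of Theorem \ref{Mink}. In Section 4 we rule out equality and construct the examples, which completes the proof of Theorem \ref{Main}.

\section{Cheeger constant}

From now on $(M^n,g)$ is complete, $n\geq3$, and $\Ric\geq-m$, where $m=n-1$. We denote by $\zeta_R$ a compactly supported smooth cut-off function, equal to $1$ on the ball of radius $R$ about a fixed point, with $0\leq\zeta_R\leq1$ and $|\nabla\zeta_R|\leq1/R$. By the co-area formula and approximation,
\begin{equation}\label{cheeger}
h(M)\int_M|v|\leq\int_M|Dv|
\end{equation}
for every integrable function $v$ of bounded variation.

We first collect some facts about the model. Given $a\in\mathbb{R}$, write
$$
J(s)=\cosh^ms,\qquad y(s)=m\tanh s,\qquad x(s)=\frac1{J(s)}\int_a^sJ\quad(s\geq a),
$$
and put $x(s)=0$ for $s<a$. Then $C_q(a)=\inf y^q/x$ and $h_a=\inf1/x$ over $(a,\infty)$. On $[a,\infty)$ we have
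\begin{equation}\label{xy}
J'=yJ,\qquad x'=1-xy,\qquad y'=m-\frac{y^2}{m}.
\end{equation}

\begin{lemma}\label{Model}
{\rm(i)} There is $b>\max\{a,0\}$ such that $x'>0$ on $[a,b)$ and $x'<0$ on $(b,\infty)$. In particular, $h_a=1/x(b)=y(b)$.

{\rm(ii)} For $0<\lambda\leq m^2/4$, the function $\phi_\lambda$ has a largest critical point $a(\lambda)$, and $\phi_\lambda>0>\phi_\lambda'$ on $(a(\lambda),\infty)$. The numbers $a(\lambda)$ and $\lambda-(n-2)$ have the same sign.

{\rm(iii)} If $\lambda\geq n-2$, then $C_1(a(\lambda))\geq\frac{n-1}{n-2}\lambda$. Moreover, $C_1(0)=n-1$.
\end{lemma}

\begin{proof}
(i) We have $x'\geq1$ where $a\leq s\leq0$. For $s>\max\{a,0\}$, the sign of $-x'$ is that of $\int_a^sJ-J/y$. This function is negative near the left endpoint, and its derivative is $\cosh^ms/(m\sinh^2s)\geq1/m$. So it changes sign exactly once.

(ii) Write $\phi=\phi_\lambda$, so that $(J\phi')'=-\lambda J\phi$. For large $s$ we have $\phi>0>\phi'$. If $\phi'$ never vanished, then $\phi\geq\phi(0)>0$ on $(-\infty,0]$, and
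$$
J(s)\phi'(s)=\phi'(0)+\lambda\int_s^0J\phi\to+\infty\quad\text{as }s\to-\infty,
$$
which is absurd. Hence $a(\lambda)$ exists and the asserted signs hold to its right.

Next, we claim that
\begin{equation}\label{wronskian}
\phi'(s)\cosh s+(m-1)\phi(s)\sinh s=\int_s^\infty(\lambda-m+1)\,\phi(r)\cosh r\,dr.
\end{equation}
If $\lambda=m-1$, then $\phi=\cosh^{1-m}$ and both sides vanish. Otherwise $\gamma>1$, so both sides tend to zero at infinity, and they have the same derivative by (\ref{ode}). Evaluating at $s=a(\lambda)$ gives the sign of $a(\lambda)$.

(iii) Let $a=a(\lambda)$. For $s>a$ we have $-J\phi'=\lambda\int_a^sJ\phi\geq\lambda xJ\phi$. Together with (\ref{wronskian}), this yields
$$
\lambda x\leq-\frac{\phi'}{\phi}\leq\frac{m-1}{m}\,y.
$$
This proves the lower bound. When $a=0$, we also have $y/x\to m$ as $s\to0$.
\end{proof}

The next lemma supplies a substitute for a set realizing the Cheeger constant.

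\begin{lemma}\label{Bubble}
Suppose that $M$ has infinite volume, and let $h=h(M)$. For each $\eta>0$ there is an open set $E$ of finite volume, with boundary $\Sigma$, such that
$$
0<\Area(\Sigma)\leq(h+\eta)\Vol(E).
$$
Outside a closed set of $(n-1)$-dimensional measure zero, $\Sigma$ is a smooth hypersurface with $|H-h|\leq\eta$. Every point of $\Sigma$ that is nearest to some point of $M\setminus\Sigma$ belongs to the smooth part.
\end{lemma}

\begin{proof}
Choose a compact smooth domain $\Omega_0$ with $\Area(\partial\Omega_0)<(h+\eta)\Vol(\Omega_0)$. Let $\kappa$ be a smooth function with $|\kappa-h|\leq\eta$, equal to $h+\eta$ on $\Omega_0$ and to $h-\eta$ outside a compact set $K$. For sets of finite volume and finite perimeter $P(E)$, consider
$$
\mathcal F(E)=P(E)-\int_E\kappa.
$$
Then $\mathcal F(\Omega_0)<0$, while (\ref{cheeger}) gives $\mathcal F(E)\geq\eta\Vol(E)-2\eta\Vol(K)$. A minimizing sequence $E_i$ therefore has bounded volume and perimeter, and a subsequence converges in $L^1_{loc}$ to a set $E$ of finite volume and perimeter.

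Take $R$ so large that $\zeta_R=1$ on $K$. Applying (\ref{cheeger}) to $(1-\zeta_R)1_{E_i}$, we find
$$
\mathcal F(E_i)\geq\int_M\zeta_R\,|D1_{E_i}|-\int_{E_i}\zeta_R\,\kappa-\frac{\Vol(E_i)}{R}.
$$
Letting $i\to\infty$ and then $R\to\infty$ shows that $E$ is a minimizer. Since $\mathcal F(E)<0$, it has positive volume and $P(E)\leq(h+\eta)\Vol(E)$. Also $P(E)>0$, as $M$ is connected and has infinite volume.

By the regularity theory for almost minimizers of perimeter \cite{Ma,Mor}, $E$ has an open representative whose boundary is smooth, with $H=\kappa$, away from a closed set of dimension at most $n-8$. The last assertion is Gromov's observation \cite{G}. At a nearest point the minimizing tangent cone lies in a half-space, so it is a hyperplane and the point is regular.
\end{proof}

Let $E$ be either a set as in Lemma \ref{Bubble} or the interior of a compact smooth domain. Let $\rho$ be the signed distance to $\Sigma=\partial E$, negative in $E$. For a regular point $z\in\Sigma$ with outward normal $\nu$, denote by $\theta_z(r)$ the Jacobian of $(z,r)\mapsto\exp_z(r\nu)$, set equal to zero at and beyond the cut point in either direction. Then
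$$
\int_MF(\rho)=\int_\Sigma\int_{\mathbb{R}}F(r)\,\theta_z(r)\,dr.
$$
By the Riccati equation (see \cite{HK}), on the interval where it is positive, $j=\theta_z^{1/m}$ satisfies
\begin{equation}\label{riccati}
j''\leq j,\qquad j(0)=1,\qquad j'(0)=\frac{H(z)}m,
\end{equation}
and $j''=j$ only where the parallel hypersurfaces are umbilic. Consequently $j'(r)\cosh(c+r)-j(r)\sinh(c+r)$ is nonincreasing for every $c\in\mathbb{R}$. It follows that, for $r\geq0$,
\begin{align}
H(z)\leq y(c)&\ \Longrightarrow\ \theta_z(r)/J(c+r)\text{ is nonincreasing},\label{out}\\
H(z)\geq y(c)&\ \Longrightarrow\ \theta_z(-r)\leq J(c-r)/J(c).\label{in}
\end{align}

\begin{proposition}\label{Test}
Suppose that $\lambda_1(M)\geq\lambda>0$, and let $a=a(\lambda)$. Define $\phi=\phi_\lambda/\phi_\lambda(a)$ on $[a,\infty)$ and $\phi=1$ on $(-\infty,a]$, and put
$$
W=(\phi')^2+\lambda(1-\phi^2).
$$
If $E$ is as above and $H\leq y(c)$ on the regular part of $\Sigma$, then
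\begin{equation}\label{test}
\lambda\Vol(E)\leq\lambda\,x(c)\Area(\Sigma)+\int_\Sigma\int_0^\infty W(c-r)\left(\theta_z(-r)-\frac{J(c-r)}{J(c)}\right)dr.
\end{equation}
\end{proposition}

Note that $W$ vanishes on $(-\infty,a]$ and is positive on $(a,\infty)$.

\begin{proof}
For large $R$, let $\chi$ be equal to $1$ on $(-\infty,R]$, linear on $[R,2R]$, and zero afterwards. Put $\psi=\phi\chi$. The function $\psi(c+\rho)$ is bounded and Lipschitz, and its support has finite volume by (\ref{out}). It is thus allowed in the Poincar\'e inequality, which gives
\begin{equation}\label{t1}
\lambda\Vol(E)\leq\int_EW(c+\rho)+\int_{M\setminus E}\left((\psi')^2-\lambda\psi^2\right)(c+\rho).
\end{equation}
Since $\phi$ is $C^1$ and $(J\phi')'\geq-\lambda J\phi$, we have
$$
\left((\psi')^2-\lambda\psi^2\right)J\leq\left(J\phi\phi'\chi^2\right)'+J\phi^2(\chi')^2.
$$
Now $\phi\phi'\leq0$, and $J\phi^2$ is bounded near $+\infty$ because $2\gamma\geq m$. Hence
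$$
\int_c^S\left((\psi')^2-\lambda\psi^2\right)J\leq-J(c)\phi(c)\phi'(c)+\frac CR\quad\text{for all }S\geq c.
$$
By (\ref{out}) and the second mean value theorem, the last term of (\ref{t1}) is at most
$$
\left(-\phi(c)\phi'(c)+\frac CR\right)\Area(\Sigma).
$$
On the other hand, integration by parts gives
$$
\frac1{J(c)}\int_{-\infty}^cWJ=\phi(c)\phi'(c)+\lambda\,x(c).
$$
Letting $R\to\infty$, we obtain (\ref{test}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Buser}]
Let $a=a(\lambda)$ and $h=h(M)$. As $h_a<m$, we may assume $h<m$. The volume of $M$ is infinite since $\lambda_1(M)>0$. For small $\eta$, take $E$ from Lemma \ref{Bubble} and define $c_\pm$ by $y(c_\pm)=h\pm\eta$. We use (\ref{test}) with $c=c_+$ and (\ref{in}) with $c=c_-$. After division by $\Area(\Sigma)$, they give
$$
\frac{\lambda}{h+\eta}\leq\frac{\lambda}{h_a}+\int_0^\infty W(c_+-r)\left(\frac{J(c_--r)}{J(c_-)}-\frac{J(c_+-r)}{J(c_+)}\right)dr.
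$$
As $\eta\to0$, the integrand is supported in a fixed bounded interval and tends to zero uniformly. Therefore $h\geq h_a$.
\end{proof}

\section{Minkowski inequality}

In this section we assume that $h(M)\geq h_a$ with $a\geq0$. We fix a nonempty compact smooth domain $\Omega$ and write $U=M\setminus\Omega$. With $b$ as in Lemma \ref{Model}, set
$$
\alpha=\frac{n-2}{n-1}=1-\frac1m,\qquad\mu=\frac{x'}{y'}\quad\text{on }[a,b].
$$
From (\ref{xy}) we get $x''=-x'y-xy'$ and $y''=-2yy'/m$. Hence
\begin{equation}\label{mu1}
\mu'=-x-\left(1-\frac2m\right)\mu y.
\end{equation}
So $\mu'<0$ on $(a,b]$, and $\mu(b)=0$. The relation $\mu y'=x'$ and (\ref{mu1}) give
\begin{equation}\label{mu2}
1-m\mu=xy-\frac{\mu y^2}{m}=-\mu'y-\alpha\mu y^2.
\end{equation}
Since $(x-\mu y)'=-\mu'y$, adding the last two expressions in (\ref{mu2}) yields
\begin{equation}\label{mu3}
\left((x-\mu y)J\right)'=2(1-m\mu)J.
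\end{equation}

If $a>0$, then $y^q/x$ tends to infinity at $a$ and has positive derivative on $[b,\infty)$. The infimum (\ref{Cq}) is therefore attained at some $s\in(a,b)$. At this point, in view of (\ref{mu2}),
\begin{equation}\label{crit}
\mu y=qx\qquad\text{and}\qquad1-m\mu=xy\left(1-\frac qm\right).
\end{equation}
The sign of the last quantity decides which of our two methods applies.

We now introduce the $p$-harmonic functions. Let $p=1+\eps$ with $0<\eps\leq\frac14$. Applying (\ref{cheeger}) to $|v|^p$ gives
\begin{equation}\label{lp}
\int_M|v|^p\leq\left(\frac p{h_a}\right)^p\int_M|\nabla v|^p,\qquad v\in W^{1,p}(M).
\end{equation}
Take a smooth exhaustion $D_i$ of $M$, and let $u_i$ minimize $\int|\nabla v|^p$ among functions equal to $1$ on $\Omega$ and to $0$ outside $D_i$. The sequence $u_i$ is nondecreasing by the comparison principle, and is bounded in $W^{1,p}(M)$ by (\ref{lp}). Its limit $u\in W^{1,p}(M)$ is $p$-harmonic on $U$, equals $1$ on $\Omega$, and satisfies $0<u\leq1$. It is $C^1$ on $\overline U$ with locally H\"older gradient \cite{T,Li}, and hence smooth up to the boundary wherever $\nabla u\neq0$. Put
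$$
w=-\eps\ln u,\qquad f=|\nabla w|,\qquad\nu=\frac{\nabla w}{f},\qquad A_\eps=\int_{\partial\Omega}f^\eps.
$$
At points of $\partial\Omega$ where $f>0$, the vector $\nu$ is the outward normal of $\Omega$. The equation for $u$ reads
\begin{equation}\label{eq}
\dv\left(e^{-w}f^\eps\nu\right)=0\quad\text{weakly on }U.
\end{equation}
The sublevel sets of $w$ need not be compact, but they have finite volume because $u\in L^p(M)$.

By Wang and Zhang \cite{WZ}, a positive $p$-harmonic function on a unit ball with $\Ric\geq-m$ satisfies $|\nabla\ln u|\leq C(n,p)$ at the center. Thus $f$ is bounded on $U$ for each fixed $\eps$. We will not need this bound to be uniform. In what follows, constants $C$ are independent of $\eps$, while $C_\eps$ may depend on it.

\begin{lemma}\label{Estimates}
For every Borel function $F\geq0$,
\begin{equation}\label{coarea}
\int_UF(w)f^{1+\eps}=A_\eps\int_0^\infty F(t)e^t\,dt.
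\end{equation}
Moreover, $f\leq C$ on $\partial\Omega$, and
\begin{equation}\label{unif1}
\int_Ue^{-2w}\left(1+f^{1+\eps}\right)\leq C.
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove (\ref{coarea}) for continuous $F$ with compact support in $[0,\infty)$. Let $\Psi(t)=\int_t^\infty F(r)e^r\,dr$, and test (\ref{eq}) with $\Psi(w)\zeta_R$. The boundary term is $\Psi(0)A_\eps$. The term containing $\nabla\zeta_R$ tends to zero as $R\to\infty$, since $f$ is bounded and $\Psi(w)$ is supported in a set of finite volume. This gives (\ref{coarea}).

The boundary estimate is a standard barrier argument (cf. \cite{Mo,KN}). Choose $\rho_0,K>0$ such that the distance $\rho$ to $\Omega$ is smooth, with $|\Delta\rho|\leq K$, on $\overline U\cap\{\rho\leq\rho_0\}$. On this collar,
$$
v=\frac{e^{-K\rho/\eps}-e^{-K\rho_0/\eps}}{1-e^{-K\rho_0/\eps}}
$$
is $p$-subharmonic, so $u\geq v$. Hence $f=\eps|\nabla u|\leq K/(1-e^{-K\rho_0})$ on $\partial\Omega$.

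It follows from (\ref{coarea}) that $\int_Ue^{-2w}f^{1+\eps}=A_\eps\leq C$. Finally, apply (\ref{lp}) to $(e^{-2w/p}-\delta)_+$ and let $\delta\to0$ to get $\int_Me^{-2w}\leq(2/h_a)^pA_\eps$.
\end{proof}

We call a function $\sigma$ on $[0,\infty)$ admissible if it is smooth, positive, and equal to a constant multiple of $e^{-2t}$ for large $t$. In integrals over $U$, functions of $t$ are evaluated at $w$.

\begin{lemma}\label{Bochner}
We have
\begin{equation}\label{unif2}
\int_Ue^{-2w}f^{2+\eps}\leq C.
\end{equation}
For each admissible $\sigma$, as $\eps\to0$,
\begin{equation}\label{bochner}
-\int_U\left((\sigma'+\alpha\sigma)f^2+m\sigma\right)f^\eps\leq\sigma(0)\int_{\partial\Omega}Hf^\eps+O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
We first compute on the set $\{f>0\}$. Let $\mathcal H=\dv\nu$ and $\mathrm{II}$ be the mean curvature and the second fundamental form of the level sets of $w$. Put $N=\nabla_\nu\nu$ and $G=\eps\langle\nabla f,\nu\rangle/f$. Then $N\perp\nu$, and by (\ref{eq}),
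$$
\nabla f=f\left(\eps^{-1}G\nu+N\right),\qquad\dv(f^\eps\nu)=f^{1+\eps},\qquad\mathcal H=f-G.
$$
Commuting derivatives gives
$$
\dv(\mathcal H\nu-N)=\mathcal H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)\leq\mathcal H^2-\frac{\mathcal H^2}{m}+m.
$$
Therefore $Y=f^\eps(\mathcal H\nu-N)$ satisfies
$$
\dv(\sigma Y)\leq f^\eps\left((\sigma+\sigma')f\mathcal H-\frac\sigma m\mathcal H^2+m\sigma-\eps\sigma|N|^2\right).
$$
When we substitute $\mathcal H=f-G$, the term linear in $G$ is $\tau f^{1+\eps}G$, where
$$
\tau=\frac{2\sigma}m-\sigma-\sigma'.
$$
It can be removed by means of the identity
$$
\eps\dv\left(\tau f^{1+\eps}\nu\right)=\eps(\tau+\tau')f^{2+\eps}+\tau f^{1+\eps}G.
$$
Thus the vector field
$$
Z=\sigma Y-\eps\tau f^{1+\eps}\nu=f^\eps\left((\sigma-\eps\tau)f\nu-\sigma(G\nu+N)\right)
$$
satisfies $\dv Z\leq B-\mathcal Q$, with
\begin{align*}
B&=f^\eps\left(\left(\sigma'+\alpha\sigma-\eps(\tau+\tau')\right)f^2+m\sigma\right),\\
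\mathcal Q&=\sigma f^\eps\left(\frac{G^2}m+\eps|N|^2\right).
\end{align*}

We integrate this with $\eps$ fixed. Recall that $f\leq C_\eps$ and $|\tau|+|\tau'|\leq C\sigma\leq Ce^{-2w}$. In particular, $B$ is integrable by (\ref{unif1}). Let $\chi$ be a smooth function which vanishes on $[0,\delta]$ and equals $1$ on $[2\delta,\infty)$, with $0\leq\chi'\leq2/\delta$. Then $\chi(f)\zeta_R^2Z$ is smooth and compactly supported in $\overline U$. Completing the square in $G$,
$$
\langle Z,\nabla f\rangle=\frac{f^{1+\eps}}{\eps}\left((\sigma-\eps\tau)fG-\sigma G^2-\eps\sigma|N|^2\right)\leq C_\eps\,\sigma f^{3+\eps}.
$$
Hence $\chi'(f)\langle Z,\nabla f\rangle\leq C_\eps\delta^2\sigma$. Also, Young's inequality gives
$$
2\zeta_R\langle Z,\nabla\zeta_R\rangle\leq\zeta_R^2\mathcal Q+\frac{C_\eps}{R}\,\sigma\quad\text{for }R\geq1.
$$
For large $R$ the divergence theorem now yields
$$
-\int_{\partial\Omega}\chi(f)\langle Z,\nu\rangle\leq\int_U\chi(f)\zeta_R^2B+C_\eps\left(\delta^2+\frac1R\right)\int_Ue^{-2w}.
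$$
Let $\delta\to0$ and $R\to\infty$. Since $B=0$ where $f=0$, and $\mathcal H=H$ on $\partial\Omega\cap\{f>0\}$, we obtain
\begin{equation}\label{b1}
-\int_UB\leq\int_{\partial\Omega}\left(\sigma(0)H-\eps\tau(0)f\right)f^\eps.
\end{equation}

For $\sigma=e^{-2t}$ we have
$$
-B=e^{-2w}f^\eps\left(\left(2-\alpha-\eps\left(1+\tfrac2m\right)\right)f^2-m\right)\geq e^{-2w}f^\eps\left(\tfrac12f^2-m\right).
$$
So (\ref{b1}) and Lemma \ref{Estimates} imply (\ref{unif2}). For a general admissible $\sigma$, the terms of (\ref{b1}) involving $\tau$ are then $O(\eps)$, and (\ref{bochner}) follows.
\end{proof}

The next proposition is the key estimate. It is an equality for the domain $[a,s]$ of the model.

\begin{proposition}\label{Linear}
If $s\in(a,b)$ and $m\mu(s)\leq1$, then
\begin{equation}\label{linear}
\Vol(\Omega)\leq\int_{\partial\Omega}\Big(x(s)+\mu(s)\left(H-y(s)\right)\Big)_+.
\end{equation}
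\end{proposition}

\begin{proof}
For $r\in[s,b]$, introduce the variable $t=\ln\left(J(r)/J(s)\right)$. It ranges over an interval $[0,T]$, and $dt=y\,dr$. Write $\bar\mu(t)=\mu(r)$ and $\bar y(t)=y(r)$. By (\ref{mu2}) and the monotonicity of $\mu$,
$$
-(\bar\mu'+\alpha\bar\mu)=\frac{1-m\bar\mu}{\bar y^2}\geq0\quad\text{on }[0,T].
$$
Extend $\bar\mu$ by zero for $t>T$.

Fix $0<\delta<1$. Extend the positive function $-\bar\mu'$ from $[0,T]$ to an admissible function $\psi$ which drops so quickly after $T$ that $\int_t^\infty\psi\leq\delta e^{-2t}$ for $t\geq T$. Then $\sigma(t)=\int_t^\infty\psi$ is admissible and decreasing, $\sigma'=\bar\mu'$ on $[0,T]$, and $0\leq\sigma-\bar\mu\leq\delta e^{-2t}$ everywhere. Let $U_T=U\cap\{w\leq T\}$. From (\ref{bochner}), (\ref{unif1}) and (\ref{unif2}) we get
\begin{equation}\label{l1}
\int_{U_T}\left((1-m\bar\mu)\frac{f^2}{\bar y^2}-m\bar\mu\right)f^\eps\leq\mu(s)\int_{\partial\Omega}Hf^\eps+C\delta+O(\eps).
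\end{equation}
Here $C$ is independent of $\delta$, while the terms $O(\eps)$ may depend on it.

Next apply (\ref{cheeger}) to $\min\{1,(T+\delta-w)_+/\delta\}$. Since $f\leq f^{1+\eps}+\eps$, Lemma \ref{Estimates} gives
$$
h_a\left(\Vol(\Omega)+\Vol(U_T)\right)\leq\frac1\delta\int_{\{T<w<T+\delta\}}f\leq e^{T+\delta}A_\eps+O(\eps).
$$
Using $f^\eps\leq1+\eps f$, (\ref{unif1}), and $h_a=1/x(b)$, we deduce that
\begin{equation}\label{l2}
\Vol(\Omega)+\int_{U_T}f^\eps\leq x(b)e^TA_\eps+C\delta+O(\eps).
\end{equation}

We add (\ref{l1}) and (\ref{l2}). By (\ref{coarea}) and (\ref{mu3}), the sum of the two integrals over $U_T$ is
\begin{align*}
\int_{U_T}(1-m\bar\mu)\left(1+\frac{f^2}{\bar y^2}\right)f^\eps
&\geq2\int_{U_T}\frac{1-m\bar\mu}{\bar y}\,f^{1+\eps}\\
&=\frac{2A_\eps}{J(s)}\int_s^b(1-m\mu)J\,dr\\
&=A_\eps\left(x(b)e^T-x(s)+\mu(s)y(s)\right).
\end{align*}
Therefore
$$
\Vol(\Omega)\leq\int_{\partial\Omega}\Big(x(s)+\mu(s)\left(H-y(s)\right)\Big)f^\eps+C\delta+O(\eps).
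$$
On $\partial\Omega$ we have $0\leq f^\eps\leq C^\eps$. Letting $\eps\to0$ and then $\delta\to0$ proves (\ref{linear}).
\end{proof}

For large $q$ we use a pointwise estimate along normal geodesics instead.

\begin{proposition}\label{Large}
Let $a>0$ and $q>m$. Let $s\in(a,b)$ attain the infimum (\ref{Cq}), and put $\ell=b-s$. Then for every $z\in\partial\Omega$,
\begin{equation}\label{large}
x(b)\,\theta_z(\ell)-\int_0^\ell\theta_z\leq x(s)\left(\frac{H_+(z)}{y(s)}\right)^q.
\end{equation}
If equality holds and $H(z)>0$, then $H(z)=y(s)$.
\end{proposition}

\begin{proof}
The left side is negative if $\theta_z(\ell)=0$. So assume that $j=\theta_z^{1/m}$ is positive on $[0,\ell]$. Write $j_\beta(r)=\cosh r+\beta\sinh r$, and choose $\beta$ so that $j_\beta(\ell)=j(\ell)$. By (\ref{riccati}) and the maximum principle, $j\geq j_\beta>0$ on $[0,\ell]$. Hence $\beta\leq H(z)/m$, and the left side of (\ref{large}) is at most
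$$
\Phi(\beta)=x(b)\,j_\beta(\ell)^m-\int_0^\ell j_\beta^m.
$$
We claim that
\begin{equation}\label{claim}
\Phi(\beta)\leq x(s)\left(\frac\beta{\tanh s}\right)^q\quad\text{for all }\beta>0,
\end{equation}
with equality only at $\beta=\tanh s$. This will prove the proposition. Indeed, it gives $\Phi(0)\leq0$ by continuity. If the chosen $\beta$ is nonpositive, then $j_\beta/j_0$ is positive and nonincreasing on $[0,\ell]$, so $\Phi(\beta)\leq\left(j_\beta(\ell)/j_0(\ell)\right)^m\Phi(0)\leq0$.

To prove (\ref{claim}), let $k(r)=\cosh(s+r)/\cosh s$, and consider the linear functional
$$
\mathcal L(F)=x(b)F(\ell)k(\ell)^m-\int_0^\ell Fk^m.
$$
We have $\mathcal L(1)=x(s)$, and $\mathcal L\left(y(s+\cdot)\right)=1$ because $x(b)y(b)=1$. The function
$$
\omega(r)=\frac{\cosh r}{k(r)}=\cosh^2s\,\left(1-\tanh s\,\tanh(s+r)\right)
$$
is decreasing, with values in $(0,1]$. Evaluating $x$, $y$ and $\mu$ at $s$, we get from (\ref{xy}) and (\ref{crit}) that
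$$
\mathcal L(\omega)=\cosh^2s\left(x-\frac y{m^2}\right)=x-\frac{\mu y}m=x\left(1-\frac qm\right)<0.
$$

Put $\xi=\tanh(s)/\beta$, so that $\xi j_\beta=k\left(1+(\xi-1)\omega\right)$, and write
$$
\left(1+(\xi-1)\omega\right)^m=1+\omega\,\Gamma(\omega).
$$
By convexity, $\Gamma$ is nondecreasing on $(0,1]$ and $\Gamma\geq m(\xi-1)$. In particular, $\Gamma(\omega(r))\geq\Gamma(\omega(\ell))$ on $[0,\ell]$. It follows that
\begin{align*}
\xi^m\Phi(\beta)&=\mathcal L(1)+\mathcal L\left(\omega\,\Gamma(\omega)\right)\leq x(s)+\Gamma(\omega(\ell))\,\mathcal L(\omega)\\
&\leq x(s)\left(1-(q-m)(\xi-1)\right)\leq x(s)\,\xi^{m-q}.
\end{align*}
The last inequality is strict unless $\xi=1$. This proves (\ref{claim}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Mink}]
Suppose first that $a>0$. Let $s\in(a,b)$ attain the infimum (\ref{Cq}), so that $C_q(a)=y(s)^q/x(s)$.

If $1\leq q\leq m$, then $m\mu(s)\leq1$ by (\ref{crit}). Proposition \ref{Linear} and Bernoulli's inequality give
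\begin{equation}\label{f1}
\Vol(\Omega)\leq x(s)\int_{\partial\Omega}\left(1+q\left(\frac H{y(s)}-1\right)\right)_+\leq x(s)\int_{\partial\Omega}\left(\frac{H_+}{y(s)}\right)^q.
\end{equation}

If $q>m$, let $\ell=b-s$. Apply (\ref{cheeger}) to $\min\{1,(\ell+\delta-\rho)_+/\delta\}$, where $\rho$ is the distance to $\Omega$, and let $\delta\to0$. Together with Proposition \ref{Large}, this gives
\begin{equation}\label{f2}
\Vol(\Omega)\leq\int_{\partial\Omega}\left(x(b)\,\theta_z(\ell)-\int_0^\ell\theta_z\right)\leq x(s)\int_{\partial\Omega}\left(\frac{H_+}{y(s)}\right)^q.
\end{equation}

Now let $a=0$. Since $C_q(0)=0$ for $q>1$, only $q=1$ needs attention. We have $\mu(0)=1/m$, so Proposition \ref{Linear} applies to every $s\in(0,b)$. For small $s$, (\ref{mu1}) shows that $\mu(s)\leq\frac1m-\frac{s^2}3$ and $x(s)-\mu(s)y(s)=O(s^3)$. Thus
$$
\Vol(\Omega)\leq\left(\frac1m-\frac{s^2}3\right)\int_{\partial\Omega}H_++O(s^3).
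$$
In particular $\int_{\partial\Omega}H_+>0$, and taking $s$ small we obtain the strict inequality
\begin{equation}\label{f3}
m\Vol(\Omega)<\int_{\partial\Omega}H_+.
\end{equation}
As $C_1(0)=m$, the proof is complete.
\end{proof}

\section{Sharpness}

Theorems \ref{Buser} and \ref{Mink} give (\ref{main}) in its non-strict form. The two propositions of this section finish the proof of Theorem \ref{Main}. Corollary \ref{Explicit} then follows from Lemma \ref{Model}(iii).

\begin{proposition}\label{Strict}
Under the assumptions of Theorem \ref{Main}, the two sides of (\ref{main}) are never equal.
\end{proposition}

\begin{proof}
Let $a=a(\lambda)$. If $a=0$, the assertion follows from (\ref{f3}). Suppose that $a>0$ and that equality holds for $\Omega$. Then $\Omega$ minimizes
$$
\mathcal E(\Omega)=\int_{\partial\Omega}H_+^q-C_q(a)\Vol(\Omega).
$$
Let $s$ attain the infimum (\ref{Cq}). We first show that $H\equiv y(s)$.

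If $q>1$, equality in (\ref{f1}) or (\ref{f2}) forces $H=y(s)$ wherever $H>0$. If $q=1$, then (\ref{crit}) gives $C_1(a)=1/\mu(s)=m+\alpha y(s)^2$. On the set $\{H>0\}$, the first variation of $\mathcal E$ gives
$$
C_1(a)=H^2-|\mathrm{II}|^2-\Ric(\nu,\nu)\leq m+\alpha H^2,
$$
so $H\geq y(s)$ there. In both cases, each component of $\partial\Omega$ has either $H\geq y(s)$ or $H\leq0$ throughout.

Move a component $\Sigma_0$ of the second kind outward by a small distance $t$. Its mean curvature becomes at most $m\tanh t$, so $\mathcal E$ changes by at most
$$
\left((mt)^q-C_q(a)\,t+o(t)\right)\Area(\Sigma_0).
$$
This is negative for small $t$, since $C_q(a)>0$ and $C_1(a)>m$. Hence there is no such component, and $H\equiv y(s)$ if $q>1$.

If $q=1$, then $m\mu(s)<1$, so (\ref{linear}) holds for all parameters near $s$, with a positive integrand and with equality at $s$. Differentiating in the parameter gives $\mu'(s)\int_{\partial\Omega}(H-y(s))=0$. Again $H\equiv y(s)$.

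It follows that $\Vol(\Omega)=x(s)\Area(\partial\Omega)$. Apply (\ref{test}) and (\ref{in}) to the interior of $\Omega$, with $c=s$. As $W>0$ on $(a,\infty)$, for almost every $z$ we get
$$
\theta_z(-r)=\frac{J(s-r)}{J(s)}\quad\text{for }0\leq r<s-a.
$$
This accounts for the whole volume of $\Omega$. By continuity of the cut distance, every inward normal geodesic therefore has its cut point at distance exactly $s-a$, and the formula holds for all $z$. The Jacobian tends to $J(a)/J(s)>0$, so these cut points are not focal. Equality holds in (\ref{riccati}), so the parallel hypersurfaces are umbilic, with principal curvatures $\tanh(s-r)$.

Let $o$ be one of these cut points. Not being focal, it is reached by minimizing normal geodesics from two distinct points of $\partial\Omega$. Inverting the normal exponential map near each of them gives smooth local distance functions $d_1,d_2$ near $o$, with $d_i(o)=s-a$. The sets $\{d_i<s-a\}$ are disjoint near $o$, because a point before the cut locus has a unique nearest boundary point. Hence $\nabla d_1(o)=-\nabla d_2(o)$. On the hyperplane orthogonal to these vectors, both Hessians equal $-\tanh(a)\,g$, which is negative definite. A geodesic from $o$ tangent to this hyperplane thus enters both sets, a contradiction.
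\end{proof}

We now realize the model as a limit of smooth manifolds.

\begin{proposition}\label{Example}
For each $a\in\mathbb{R}$ there are complete smooth manifolds $M_\delta$, $\delta>0$, diffeomorphic to $\mathbb{R}^n$, with metrics $dr^2+F_\delta(r)^2g_{\mathbb{S}^m}$, $r\geq a$, having the following properties.

{\rm(i)} The sectional curvature is at least $-1$, and $h(M_\delta)\geq h_a$. If $a=a(\lambda)$, then $\lambda_1(M_\delta)\geq\lambda$.

{\rm(ii)} For each $s>a$, the boundary of $\Omega_s=\{r\leq s\}$ has $H\equiv y(s)$ when $\delta$ is small, and $\Vol(\Omega_s)/\Area(\partial\Omega_s)\to x(s)$ as $\delta\to0$.
\end{proposition}

\begin{proof}
Fix a smooth concave nondecreasing function $\vartheta$ on $[0,\infty)$ with $\vartheta(t)=t$ near $0$ and $\vartheta=1$ on $[2,\infty)$. Define
$$
F(r)=F_\delta(r)=\delta\cosh r\;\vartheta\left(\frac{\cosh a\,(\tanh r-\tanh a)}{\delta}\right).
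$$
Near $r=a$ we have $F=\sinh(r-a)$, so the metric is smooth at the pole. The concavity and monotonicity of $\vartheta$ give
$$
F''\leq F\qquad\text{and}\qquad F'\geq F\tanh r.
$$
Wherever $(F')^2-F^2$ is positive we must have $F'>0$, and so its derivative $2F'(F''-F)$ is nonpositive there. Since it starts at $1$, we conclude that $(F')^2\leq1+F^2$. Thus the curvatures $-F''/F$ and $(1-(F')^2)/F^2$ are both at least $-1$.

Away from the pole, $\Delta r=mF'/F\geq y(r)$. Hence $\dv\left(x(r)\nabla r\right)\geq1$, and $x\leq1/h_a$ gives $h(M_\delta)\geq h_a$. If $a=a(\lambda)$, then $\phi_\lambda'\leq0$ on $[a,\infty)$. So the positive function $\phi_\lambda(r)$ satisfies $\Delta\phi_\lambda\leq-\lambda\phi_\lambda$ weakly on $M_\delta$, and $\lambda_1(M_\delta)\geq\lambda$.

Finally, $F=\delta\cosh r$ near $s$ when $\delta$ is small, and $F/\delta\to\cosh r$ boundedly on $(a,s]$. This proves (ii).
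\end{proof}

Taking the infimum over $s$ in (ii) shows that the constants in Theorems \ref{Main}, \ref{Buser} and \ref{Mink} cannot be increased. For $a\geq0$ the domains $\Omega_s$ have $H>0$, so using $|H|$ makes no difference. This completes the proof of Theorem \ref{Main}.

We conclude by checking that its three ranges cannot be enlarged. If $0<\lambda<n-2$, then $a(\lambda)<0$. For small $\delta$, the manifold $M_\delta$ has $\lambda_1(M_\delta)\geq\lambda$, and the domain $\{r\leq0\}$ has minimal boundary.

If $0<q<1$, consider the $\delta$-neighborhood of a compact geodesic $n$-simplex in $\mathbb{H}^n$. The part of its boundary lying over a face of codimension $k$ has area $O(\delta^{k-1})$ and mean curvature $(k-1)\coth\delta+(n-k)\tanh\delta$. Hence $\int|H|^q=O(\delta^q+\delta^{1-q})\to0$, while the volume stays bounded below. The boundary is $C^{1,1}$, and mollifying it changes both quantities arbitrarily little.

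If $n=2$, take a complete hyperbolic pair of pants with three funnels whose limit set has Hausdorff dimension at most $\frac12$. Its bottom spectrum has the maximal value $\frac14$ by \cite{S}, and its convex core is a compact domain with geodesic boundary.

\end{document}
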